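\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hilbert Space from the Decompositions of a Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct product decompositions of any set $X$ form an orthomodular poset $\Fact(X)$. This is the starting point of an approach to quantum mechanics that does not presuppose a Hilbert space, and it raises the possibility that the usual quantum logic could be carried by a structure that is not linear.

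We show that it cannot. If $\mc H$ is a Hilbert space of dimension at least three, every homomorphism from the projection lattice of $\mc H$ to $\Fact(X)$ comes from a $B(\mc H)$-module structure on $X$, which is unique once an origin is chosen. The same holds for every von Neumann algebra without summands of type $\mathrm I_1$ or $\mathrm I_2$, and for no other von Neumann algebra. Nothing is assumed about the set $X$. Any positive weight on $X$ that adds over these decompositions is the squared norm of an inner product.

The method also shows that there is a finite orthomodular lattice that embeds into no $\Fact(X)$, and that it is undecidable whether a finite orthomodular lattice has such an embedding.
\end{abstract}

\maketitle

\section{Introduction}

A projection $p$ of a Hilbert space $\mc H$ represents a proposition about a quantum system. It also gives a direct product decomposition $\mc H\simeq p\mc H\times(1-p)\mc H$. Harding \cite{H96} showed that the orthomodularity of quantum logic is a feature of direct products alone: the binary decompositions of any non-empty set $X$ form an orthomodular poset $\Fact(X)$, and those of a group, poset or topological space form a substructure of this. A program was built on this fact \cite{H99,H07}. In it a system is modeled by a structure of any kind, and propositions are decompositions of that structure. As described in \cite{HW}, the aim is either to explain why Hilbert spaces are needed in quantum mechanics, or to find other structures that can take their place.

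A structure that is to take the place of $\mc H$ must have the propositions of $\mc H$ among its decompositions. We determine every set for which this happens, and every way in which it can happen. Let $\mc P(M)$ denote the projection lattice of an operator algebra $M$.
\vspace{2ex}

\noindent{\bf Main Theorem} {\em
Let $M$ be a von Neumann algebra with no summand of type $\mathrm I_1$ or $\mathrm I_2$, or the algebra of bounded operators on a real or quaternionic Hilbert space of dimension at least three. Let $X$ be a set, $o\in X$, and $\rho:\mc P(M)\to\Fact(X)$ a homomorphism of orthomodular posets.
\begin{enumerate}
\item There is a unique $M$-module structure on $X$ with zero $o$ such that each $\rho(p)$ is the decomposition $X\simeq pX\times(1-p)X$.
\item Suppose $\nu:X\to[0,\infty)$ vanishes only at $o$ and adds over each decomposition $\rho(p)$. Then $\nu(x)=\langle x,x\rangle$ for an inner product on $X$, and $M$ acts on $X$ by a $*$-representation.
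\end{enumerate}}
\vspace{2ex}

So vector addition, scalars and the action of all operators are forced on a bare set by the way its decompositions fit together. Part (2) adds the inner product and the Born rule. The structure on $X$ is not arbitrary in any respect: each affine combination is a finite composite of the operations ``take one coordinate from $x$ and the other from $y$''. It is therefore compatible with any further structure on $X$ that the decompositions respect. For $M=B(\mc H)$, the only irreducible example in which the atoms give non-trivial decompositions is $\mc H$ itself. The theorem takes the logic $\mc P(M)$ as given. What it shows is that this logic has no non-linear realization.

Several earlier results are related. Wigner's theorem in the form due to Uhlhorn \cite{Uhlhorn}, and its extensions by Dye \cite{Dye}, Bunce and Wright \cite{BW93} and Hamhalter \cite{Ham}, describe maps from one projection lattice to another. Bunce and Wright \cite{BW92} treat bounded measures on $\mc P(M)$ with values in a Banach space. Ovchinnikov \cite{Ov} and Chevalier \cite{Ch} describe automorphisms of posets of idempotents. In all of these the target is linear, or is built from a projective geometry, at the outset. For bare sets, the automorphisms of $\Fact(X)$ were found by Hannan and Harding \cite{HH} when $|X|=27$, and by Harding \cite{HW} when $X$ is infinite. The Main Theorem describes the maps from the first setting to the second. One special case is a form of Dye's theorem with values in an arbitrary ring, where there is no boundedness to assume.

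The proof does not use Gleason's theorem. It does use an idea from the elementary proofs of that theorem, the descent along great circles found in \cite{Bell,CKM,Piron}, together with the device of making room for a third dimension inside a von Neumann algebra, as in \cite{Chr}. The new point is that such a descent forces the equivalence relations attached to \emph{incompatible} propositions to permute. Once this is known, coordinates are introduced by means of graphs of operators. This follows von Neumann \cite{vN}, whose method was adapted to projection lattices in \cite{Dye,Mori}.

The same point bears on the question of which orthomodular structures consist of decompositions. An orthomodular poset that embeds into no $\Fact(X)$ was given in \cite{H96}, but it embeds into no orthomodular lattice either. We give a finite orthomodular lattice that embeds into no $\Fact(X)$, and show that no algorithm recognizes those that do. We also show that the logic of octonionic quantum mechanics has no non-trivial realization by decompositions. For a survey of embedding problems see \cite{HWang}.

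Sections~2 and~3 give background on decompositions and on projections. Section~4 reduces part (1) of the Main Theorem to two statements, which are proved in Sections~5 and~6. Section~7 proves part (2), and Section~8 draws consequences. Section~9 treats the embedding problem, and Section~10 lists some questions.

\section{Preliminaries about representations in $\Fact(X)$}

For orthomodular posets see \cite{Kalmbach}. We write $p'$ for the orthocomplement, $p\perp q$ for $p\le q'$, and $p\oplus q$ for the join of orthogonal elements. Elements are compatible if they lie in a Boolean subalgebra. A homomorphism preserves bounds, order, orthocomplements and joins of orthogonal pairs. An embedding is a homomorphism that also reflects order.

Let $\Delta$ and $\nabla$ be the least and largest equivalence relations on a non-empty set $X$. The elements of $\Fact(X)$ are the factor pairs, that is, the pairs $(\theta,\phi)$ of equivalence relations with $\theta\cap\phi=\Delta$ and $\theta\circ\phi=\nabla$. Such a pair stands for the decomposition $X\simeq X/\theta\times X/\phi$. Its orthocomplement is $(\phi,\theta)$, and $(\theta_1,\phi_1)\le(\theta_2,\phi_2)$ means that $\theta_2\subseteq\theta_1$, $\phi_1\subseteq\phi_2$ and $\theta_2\circ\phi_1=\phi_1\circ\theta_2$. The join of two orthogonal pairs is $(\theta_1\cap\theta_2,\phi_1\circ\phi_2)$ \cite{H96}. So the homomorphisms into $\Fact(X)$ are exactly the maps $p\mapsto(E_{p'},E_p)$ given by families of the following kind.

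\begin{defn}
A representation of an orthomodular poset $P$ on a non-empty set $X$ is a family $E_p$ $(p\in P)$ of equivalence relations on $X$ with $E_0=\Delta$, $E_1=\nabla$, and
\[E_{p\oplus q}=E_p\circ E_q\quad\text{and}\quad E_{(p\oplus q)'}=E_{p'}\cap E_{q'}\quad\text{whenever }p\perp q.\]
\end{defn}

The definition asks nothing of $E_p$ and $E_q$ when $p$ and $q$ are incompatible.

\begin{prop}\label{basic}
In any representation the following hold.
\begin{enumerate}
\item If $p\le q$ then $E_p\subseteq E_q$.
\item If $1=e_1\oplus\cdots\oplus e_n$ and $X_i=X/E_{e_i'}$, the natural map $X\to\prod_iX_i$ is a bijection. For $e_I=\bigoplus_{i\in I}e_i$, two points are $E_{e_I}$-related iff their coordinates outside $I$ agree.
\item If $p,q$ are compatible, then $E_p\cap E_q=E_{p\wedge q}$ and $E_p\circ E_q=E_{p\vee q}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) write $q=p\oplus r$. For (2), induction gives $E_{e_I}=\bigcap_{i\notin I}E_{e_i'}$. This is the second assertion, and the case $I=\emptyset$ shows the map is one-one. Since $E_{e_i}\circ E_{e_i'}=\nabla$, the $i^{th}$ coordinate of a point can be changed at will without changing the others, so the map is onto. For (3) apply (2) to the atoms of the Boolean algebra generated by $p,q$.
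\end{proof}

For $x,y\in X$ let $p(x,y)$ be the unique $z$ with $x\,E_{p'}\,z\,E_p\,y$. We call this binary operation the \emph{splice} of $p$. It is the decomposition operation of universal algebra. Since $x\,E_p\,y$ iff $p(x,y)=x$, a map between two representations preserves all the relations $E_p$ iff it preserves all splices. Such a map is a \emph{morphism}, and it is \emph{pointed} if it preserves chosen origins. A product of representations is a representation. So is a non-empty subset closed under splices, since if $p\perp q$ and $x\,E_p\,z\,E_q\,y$, then $z=p'(x,y)$.

\begin{examp}\label{module}
Let $X$ be a module over an operator algebra $M$. By this we always mean a unital left module over the ring $M$, with no topology. Setting $x\,E_p\,y$ iff $x-y\in pX$ gives a representation of $\mc P(M)$, with splices $p(x,y)=px+p'y$. We say it is \emph{induced} by the module.
\end{examp}

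\section{Preliminary results about projections}

From here through Section~8, $M$ is an algebra as in the Main Theorem, acting on a Hilbert space $\mc H$. For $x\in M$ let $[x]$ be the projection onto the closure of the range of $x$. We write $p\sim q$ if $p=v^*v$ and $q=vv^*$ for some $v\in M$, and $p\precsim q$ if $p\sim q_0\le q$ for some $q_0$. In the real and quaternionic cases, an abelian projection means one of rank at most one.

\begin{prop}\label{standard}
Let $x\in M$ and $p,q\in\mc P(M)$.
\begin{enumerate}
\item $[x]\sim[x^*]$ and $(p\vee q)-p\precsim q$. If $p\wedge q=0$, then $p\precsim q'$.
\item $p$ is an orthogonal sum $p_1+p_2+p_3$ with $p_1\sim p_2$ and $p_3$ abelian.
\item If $p$ and $q$ are abelian, then $p\precsim(p\vee q)'$.
\item $1$ is an orthogonal sum $e_1+\cdots+e_5$ with $e_1\sim e_2\sim e_3$ and $e_4,e_5\precsim e_1$.
\end{enumerate}
\end{prop}

\begin{proof}
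For $B(\mc H)$ these follow from the polar decomposition and a count of dimensions. For von Neumann algebras we use the comparison theory in \cite[Ch.~6]{KR}, which contains (1). The unit of an algebra of type $\mathrm I_n$ is a sum of $n$ equivalent abelian projections. The unit of an algebra with no finite type~I part is a sum of any given finite number of equivalent projections. Applying this to the summands of $pMp$ and of $M$, and dividing $n$ by $2$ or by $3$ with remainder, gives (2) and (4).

In (3), $p\vee q$ is a sum of two abelian projections by (1). As $M$ has no summand of type $\mathrm I_1$ or $\mathrm I_2$, no non-zero central projection lies beneath $p\vee q$. So $(p\vee q)'$ has central carrier $1$, and every abelian projection is $\precsim$ such a projection.
\end{proof}

\begin{defn}
Projections $p,q$ are independent if $\|pq\|<1$. Equivalently, $p\mc H\cap q\mc H=0$ and $p\mc H+q\mc H$ is closed.
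\end{defn}

The second description shows that if $p_1\perp p_2$ and the pair $(p_1+p_2,q)$ is independent, then so are the pairs $(p_2,q)$ and $(p_1,p_2\vee q)$.

We fix $e_1,\ldots,e_5$ as in Proposition~\ref{standard}, allowing $e_4$ and $e_5$ to be $0$, and put $M_{ji}=e_jMe_i$. Call the indices $1,2,3$ \emph{large}. Given any two indices there is a large index different from both. If $l$ is large and $i$ is arbitrary, there is $v\in M_{li}$ with $v^*v=e_i$. So each $b\in M_{ji}$ \emph{factors through} $l$, meaning that $b=sr$ with $r\in M_{li}$ and $s\in M_{jl}$. Indeed $b=(bv^*)v$.

\begin{defn}
For $i\ne j$ and $r\in M_{ji}$, let $k(r)=[e_i+r]+(1-e_i-e_j)$. This is the projection onto the kernel of $e_j-r$.
\end{defn}

The indices $i,j$ are regarded as part of the data $r$, also when $r=0$.

\section{Outline of the proof of the main theorem}

We prove part (1) of the Main Theorem in the following more precise form.

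\begin{thm}\label{main}
Every representation of $\mc P(M)$ on a set $X$ with origin $o$ is induced by a unique $M$-module structure on $X$ with zero $o$. The pointed morphisms between representations are exactly the module homomorphisms.
\end{thm}

Fix a representation of $\mc P(M)$ on $X$ and a point $o$. The first step is to show that independent projections behave as orthogonal ones do.

\begin{defn}
In a representation of an orthomodular lattice, the pair $(p,q)$ splits if $E_p\cap E_q=\Delta$ and $E_p\circ E_q=E_{p\vee q}$.
\end{defn}

This is symmetric in $p,q$, as one sees by taking converses, and orthogonal pairs split. Section~5 proves the following.

\begin{thm}\label{split}
Every independent pair of projections splits.
\end{thm}

Section~6 uses this to build a module that accounts for the projections $k(r)$.

\begin{thm}\label{coord}
There is an $M$-module structure on $X$ with zero $o$ such that for all $i\neq j$ and $r\in M_{ji}$ we have $x\,E_{k(r)}\,y$ iff $(e_j-r)(x-y)=0$.
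\end{thm}

In the rest of this section we derive Theorem~\ref{main} from Theorem~\ref{coord}.

\begin{prop}\label{allp}
The module of Theorem~\ref{coord} induces the given representation.
\end{prop}

\begin{proof}
It is enough to show for every $p$ that $x\,E_p\,y$ implies $x-y\in pX$. For suppose this is known and $x-y\in pX$. Take $z$ with $x\,E_p\,z\,E_{p'}\,y$. Then $z-y\in pX\cap p'X=0$, so $x\,E_p\,y$.

Assume first that $pe_ip\ge p/6$ for some $i$, and let $x\,E_p\,y$. Let $h$ be the inverse of $pe_ip$ in $pMp$ and put $g=he_i$. Then $gp=p$ and $pg=g=ge_i$. For $j\ne i$ the element $r=e_jg$ lies in $M_{ji}$, and $e_j-r=e_j(1-g)$ annihilates $p$. So $p\le k(r)$, and
\[e_j(1-g)(x-y)=0\qquad(j\ne i).\]
Now take a large $j\ne i$ and $v\in M_{ji}$ with $v^*v=e_i$. The element $r=e_jg-v(1-g)$ lies in $M_{ji}$, and $e_j-r=(e_j+v)(1-g)$ again annihilates $p$, hence also $x-y$. So $v(1-g)(x-y)=0$. Multiplying by $v^*$ gives the displayed equation for $j=i$. Thus $x-y=g(x-y)\in pX$.

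Let $p$ be arbitrary. Put $q_0=p$. For $i=1,\ldots,5$ let $p_i$ be the spectral projection of $q_{i-1}e_iq_{i-1}$ for the interval $[1/6,1]$, and let $q_i=q_{i-1}-p_i$. Then $p_ie_ip_i\ge p_i/6$ and $q_5e_iq_5\le q_5/6$ for each $i$. Summing the latter gives $q_5=0$. So $E_p=E_{p_1}\circ\cdots\circ E_{p_5}$, and the case already treated gives the result.
\end{proof}

\begin{prop}\label{morph}
Let $X,Y$ be any $M$-modules and $f:X\to Y$ a morphism of the induced representations with $f(0)=0$. Then $f$ is a module homomorphism.
\end{prop}

\begin{proof}
Since $px=p(x,0)$, we have $f(e_ix)=e_if(x)$, so $f(x)=\sum_if(e_ix)$. Let $i\ne j$, $r\in M_{ji}$, $u\in e_iX$ and $w\in e_jX$. Then $u+ru\in k(r)X$, so $w$ and $u+(w+ru)$ are $E_{k(r)}$-related. Hence $e_j-r$ annihilates $f(u)+f(w+ru)-f(w)$, which says
\[f(w+ru)=f(w)+rf(u).\]
Taking $w=0$ gives $f(ru)=rf(u)$. If $i$ is large we may take $rr^*=e_j$, and then $ru$ ranges over $e_jX$. So $f$ is additive on each $e_jX$, hence on $X$. It commutes with the members of $M_{ji}$ for $i\ne j$, and these generate the ring $M$.
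\end{proof}

Proposition~\ref{allp} gives existence in Theorem~\ref{main}. Proposition~\ref{morph} gives the statement about morphisms, and applied to the identity map it gives uniqueness.

\begin{cor}\label{terms}
If $a_1,\ldots,a_n\in M$ have sum $1$, there is a finite composite of splices that equals $a_1x_1+\cdots+a_nx_n$ in every module. Also, $M$ is generated as a ring by its projections.
\end{cor}

\begin{proof}
Let $Y$ be the closure under splices of the standard basis $\epsilon_1,\ldots,\epsilon_n$ of $M^n$. This is a representation, and with origin $\epsilon_1$ the map $y\mapsto y-\epsilon_1$ is a pointed morphism $Y\to M^n$. By Theorem~\ref{main} its image is a submodule. It contains each $\epsilon_i-\epsilon_1$, so $\sum_ia_i\epsilon_i\in Y$. The first statement follows by applying the homomorphism $\epsilon_i\mapsto x_i$. The second follows since $Y$ contains $(a,1-a)$ when $n=2$, and the coordinates of each point of $Y$ lie in the subring generated by the projections.
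\end{proof}

\begin{rmk}
The hypothesis on the type is necessary. A von Neumann algebra with a summand of type $\mathrm I_1$ or $\mathrm I_2$ has a $*$-homomorphism onto $\mathbb C$ or $M_2(\mathbb C)$. The projection lattices of these have homomorphisms onto $\{0,1\}$; in the second case choose one atom from each orthogonal pair. This gives a representation on a 2-element set, which cannot be a complex vector space.
\end{rmk}

\section{Splitting independent projections}

In this section we prove Theorem~\ref{split}. The first three propositions hold for a representation of any orthomodular lattice.

\begin{defn}
The pair $(p,q)$ is separated if $E_p\cap E_q=\Delta$ and $E_{p'}\circ E_{q'}=\nabla$. Let
\[Z(p,q)=\{z: E_z\subseteq E_{p'}\circ E_{q'}\text{ and }E_p\cap E_q\subseteq E_{z'}\}.\]
\end{defn}

Being separated is symmetric in $p,q$, and is equivalent to $1\in Z(p,q)$. Orthogonal pairs are separated by Proposition~\ref{basic}.

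\begin{prop}\label{Z}
The set $Z=Z(p,q)$ has the following properties.
\begin{enumerate}
\item $Z$ is a downset that contains $p'$ and $q'$.
\item If $z\in Z$, $r\perp z$, and either $r\perp p$ or $r\perp q$, then $z\oplus r\in Z$.
\item If $n'\in Z$ and $(p,n)$ is separated, then $(p,q)$ is separated.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is clear. In (2), if $r\perp p$ then $E_{z\oplus r}=E_r\circ E_z\subseteq E_{p'}\circ E_{p'}\circ E_{q'}=E_{p'}\circ E_{q'}$. If $r\perp q$, use $E_{z\oplus r}=E_z\circ E_r$ instead. In both cases $E_p\cap E_q\subseteq E_{z'}\cap E_{r'}=E_{(z\oplus r)'}$. In (3) we have $E_p\cap E_q\subseteq E_p\cap E_n=\Delta$ and $\nabla=E_{p'}\circ E_{n'}\subseteq E_{p'}\circ E_{q'}$.
\end{proof}

\begin{prop}\label{sepsplit}
Let $w=p\vee q$. If $(p,q)$ and $(w\wedge p',w\wedge q')$ are separated, then $(p,q)$ splits.
\end{prop}

\begin{proof}
Only $E_w\subseteq E_p\circ E_q$ needs proof. Let $x\,E_w\,y$. Since the second pair is separated there is $z$ with $x\,E_{p\oplus w'}\,z\,E_{q\oplus w'}\,y$. Take $z_1$ with $z\,E_{w'}\,z_1\,E_w\,x$. Then $(x,z_1)\in E_{p\oplus w'}\cap E_w=E_p$ and $(z_1,y)\in E_{q\oplus w'}\cap E_w=E_q$.
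\end{proof}

\begin{prop}\label{sum}
If $p_1\perp p_2$ and the pairs $(p_2,q)$ and $(p_1,p_2\vee q)$ split, then $(p_1\oplus p_2,q)$ splits.
\end{prop}

\begin{proof}
We have $E_{p_1}\circ E_{p_2}\circ E_q=E_{p_1}\circ E_{p_2\vee q}=E_{p_1\vee p_2\vee q}$. Suppose $x\,E_{p_1}\,z\,E_{p_2}\,y$ and $x\,E_q\,y$. Then $(x,z)\in E_{p_1}\cap E_{p_2\vee q}$, so $x=z$. Then $(x,y)\in E_{p_2}\cap E_q$, so $x=y$.
\end{proof}

We return to $\mc P(M)$. The next result is the heart of the proof. In $\mathbb R^3$ its idea is as follows. Think of the line $q$ as the north pole. Projecting $p$ onto a succession of meridian planes carries it to a line $n$ on the far side of the pole. Then $n'\in Z(p,q)$, and $n$ makes a larger angle with $p$ than $q$ does. After finitely many rounds the angle is a right angle.

\begin{prop}\label{room}
If $p,q$ are independent and $p\precsim(p\vee q)'$, then $(p,q)$ splits.
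\end{prop}

\begin{proof}
Let $\kappa=\|pq\|<1$ and $\tau(\kappa)=\max\{0,\kappa-(1-\kappa^2)/4\}$. We first find a projection $n$ with
\begin{equation}\tag{A}\label{A}
n\le p\vee q,\qquad n'\in Z(p,q),\qquad \|pn\|\le\tau(\kappa).
\end{equation}
For $x\in M$ and a projection $w$, the kernel of $x^*w$ gives $[wx]'=w'\oplus(w\wedge[x]')$. So by Proposition~\ref{Z},
\begin{equation}\tag{B}\label{B}
[x]'\in Z(p,q)\text{ and }w\ge q\quad\text{imply}\quad[wx]'\in Z(p,q).
\end{equation}

Put $d=pqp$, so $0\le d\le\kappa^2p$. Let $A$ be the commutative algebra of continuous real functions of $d$, computed in $pMp$ and having unit $p$. The element $s=(p-d)^{1/2}$ is invertible in $A$. Put $v=(1-q)ps^{-1}$. Then
\[v^*v=p,\qquad vv^*=(p\vee q)-q,\qquad pv=s,\qquad p=qp+vs.\]
Choose $u\in M$ with $u^*u=p$ and $uu^*\le(p\vee q)'$. For $\varphi\in A$ let $v_\varphi=v\cos\varphi+u\sin\varphi$. Since $v^*u=0$ we have $v_\varphi^*v_\chi=\cos(\varphi-\chi)$, and also $qv_\varphi=0$. So $w_\varphi=q+v_\varphi v_\varphi^*$ is a projection above $q$, and for $y\in A$
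\[w_\varphi(qp+v_\chi y)=qp+v_\varphi\cos(\varphi-\chi)\,y.\]

Let $c=\gamma(d)$ where $\gamma(t)=\min\{1/4,\,t/(1-t)\}$, and take $\psi\in A$ with $\cos^2\psi=4c$. Start with $p=qp+v_0s$ and multiply on the left by $w_\varphi$ for
\[\varphi=\pi/4,\quad\pi/2,\quad3\pi/4,\quad\pi,\quad\pi+\psi,\quad\pi\]
in turn. The product of the cosines is $\frac14\cos^2\psi=c$, and $v_\pi=-v$. So the result is
\[x=qp-vcs.\]
Put $n=[x]$. Then $n\le p\vee q$, and $n'\in Z(p,q)$ by (\ref{B}).

We have $x^*x=d+c^2s^2\ge d$ and $px=d-cs^2=f(d)$, where $f(t)=\max\{0,t-(1-t)/4\}$. For $0\le t\le\kappa^2$,
\[t-(1-t)/4\,\le\,\sqrt t\,\bigl(\sqrt t-(1-t)/4\bigr)\,\le\,\sqrt t\,\tau(\kappa).\]
So $(px)^*(px)\le\tau(\kappa)^2d\le\tau(\kappa)^2x^*x$. This gives $\|pn\|\le\tau(\kappa)$ and proves (\ref{A}).

The pair $(p,n)$ again satisfies the hypotheses of the proposition, so the construction can be repeated with $n$ in place of $q$. Each round either brings the norm to $0$ or lowers it by at least $(1-\kappa^2)/4$. After finitely many rounds we reach an orthogonal pair, which is separated. Working backwards with Proposition~\ref{Z}(3), the pair $(p,q)$ is separated.

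Finally let $w=p\vee q$. Then $w-q=vv^*\sim p\precsim w'$. Also $v^*(w-p)v=p-s^2=d$, so $\|(w-p)(w-q)\|=\kappa$. Hence the pair $(w-q,w-p)$ satisfies the hypotheses too, and is separated. Now apply Proposition~\ref{sepsplit}.
\end{proof}

\begin{prop}\label{room2}
If $p,q$ are independent and $p\precsim(p\vee[qp])'$, then $(p,q)$ splits.
\end{prop}

\begin{proof}
Let $q_0=[qp]$ and $q_1=q-q_0$. The pair $(q_0,p)$ splits by Proposition~\ref{room}. Since $q_1p=q_1qp=0$, the pair $(q_1,q_0\vee p)$ is orthogonal, so it splits. Proposition~\ref{sum} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Let $p,q$ be independent and write $p=p_1+p_2+p_3$ with $p_1\sim p_2$ and $p_3$ abelian. Put $q_1=p_2\vee q$ and $q_2=p_1\vee q_1$. The pairs
\[(p_2,q),\qquad(p_1,q_1),\qquad(p_3,q_2)\]
are independent. By two applications of Proposition~\ref{sum}, it is enough to show that they split.

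For the first, $p_1\wedge(p_2\vee q)=0$ gives $p_2\sim p_1\precsim(p_2\vee q)'$, so Proposition~\ref{room} applies. For the second, $p_2q_1p_1=p_2p_1=0$, so $p_1\sim p_2\le(p_1\vee[q_1p_1])'$ and Proposition~\ref{room2} applies. For the third, $[q_2p_3]\sim[p_3q_2]\le p_3$ shows that $[q_2p_3]$ is abelian. By Proposition~\ref{standard}(3), Proposition~\ref{room2} applies again.
\end{proof}

\section{From splitting to a module}

In this section we prove Theorem~\ref{coord}. Use Proposition~\ref{basic} to identify $X$ with $X_1\times\cdots\times X_5$, and write $0$ for each coordinate of $o$.

\begin{prop}\label{graph}
Let $I,J$ be disjoint sets of indices and $r\in e_JMe_I$. On each block of $E_{[e_I+r]}$ the coordinates outside $I\cup J$ are constant, and each block has exactly one point with any prescribed coordinates in $I$.
\end{prop}

\begin{proof}
The range of $e_I+r$ is the graph of a bounded operator from $e_I\mc H$ to $e_J\mc H$. So $[e_I+r]$ and $e_J$ are independent, with join $e_I+e_J$. By Theorem~\ref{split} this pair splits, and by Proposition~\ref{basic}(2) that is the assertion.
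\end{proof}

Let $i\ne j$ and $r\in M_{ji}$. Since $k(r)\ge1-e_i-e_j$, there is an equivalence relation $\approx_r$ on $X_i\times X_j$ with
\[x\,E_{k(r)}\,y\quad\text{iff}\quad(x_i,x_j)\approx_r(y_i,y_j).\]
Also $E_{[e_i+r]}=E_{k(r)}\cap E_{e_i+e_j}$. By Proposition~\ref{graph}, each block of $\approx_r$ is the graph of a function $X_i\to X_j$. This allows the following.

\begin{defn}
For $r\in M_{ji}$ with $i\ne j$, and $u\in X_i$, let $t_r(u)$ be the permutation of $X_j$ with $(0,w)\approx_r(u,t_r(u)w)$ for all $w\in X_j$.
\end{defn}

Both $t_r(0)$ and $t_0(u)$ are the identity.

\begin{prop}\label{identities}
Let $i,l,j$ be distinct, $a\in M_{ji}$, $r\in M_{li}$ and $s\in M_{jl}$.
\begin{enumerate}
\item If $aa^*=e_j$, then for all $w,w_1\in X_j$ there is $u\in X_i$ with $t_a(u)w=w_1$.
\item $t_a(u)\,t_s(v)=t_s(v)\,t_a(u)$ for all $u\in X_i$, $v\in X_l$.
\item $t_{a+sr}(u)\,t_s(v)=t_a(u)\,t_s(t_r(u)v)$ for all $u\in X_i$, $v\in X_l$.
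\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a point with $i^{th}$ coordinate $0$ and $j^{th}$ coordinate $w$. By Proposition~\ref{graph} its $E_{[e_j+a^*]}$-block has a point with $j^{th}$ coordinate $w_1$. Let $u$ be the $i^{th}$ coordinate of that point. Since $e_j+a^*=(e_i+a)a^*$, we have $[e_j+a^*]\le k(a)$. So $(0,w)\approx_a(u,w_1)$.

(2) Write $(u,v,w)$ for the point with these coordinates at $i,l,j$ and with $0$ elsewhere. Let $W=[e_i+e_l+a+s]$, and let $B$ be the $E_W$-block of $(0,0,w)$. Since $W$ lies above $[e_i+a]$ and $[e_l+s]$, the block $B$ contains both $(u,v,t_a(u)t_s(v)w)$ and $(u,v,t_s(v)t_a(u)w)$. By Proposition~\ref{graph} it has only one point beginning with $u,v$.

(3) Let $b=a+sr$ and $K=[e_i+r+b]$. Since $e_i+r+b=(e_i+e_l+a+s)(e_i+r)$, we have $K\le W$. Since $e_l-r$ and $e_j-b$ annihilate $e_i+r+b$, we have $K\le k(r)$ and $K\le k(b)$. By Proposition~\ref{graph}, the $E_K$-block of the point $(0,v,t_s(v)w)$ of $B$ has a point beginning with $u$. As $K\le k(r)$ and $K\le k(b)$, that point is
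\[(u,\;t_r(u)v,\;t_b(u)t_s(v)w).\]
As $K\le W$ it lies in $B$. So its last coordinate is $t_a(u)t_s(t_r(u)v)w$.
\end{proof}

\begin{prop}
Each $X_j$ has an abelian group structure with zero $0$ in which every $t_r(u)$, for $i\ne j$, $r\in M_{ji}$ and $u\in X_i$, is a translation.
\end{prop}

\begin{proof}
For $i\ne j$ let $T_i=\{t_b(u):b\in M_{ji},\,u\in X_i\}$. Part (3) above with $a=0$ and $v=0$ reads $t_{sr}(u)=t_s(t_r(u)0)$. Since every $b$ factors through every large index, $T_i\subseteq T_l$ whenever $l\ne j$ is large. Take two large indices $l,m\ne j$. Then $T_l=T_m$, and this set contains every $T_i$. Its members commute by part (2), and they generate a transitive group by part (1). A transitive abelian permutation group is regular. So evaluation at $0$ identifies this group with $X_j$.
\end{proof}

For $i\ne j$, $r\in M_{ji}$ and $u\in X_i$, define $ru=t_r(u)0\in X_j$. Then $t_r(u)w=w+ru$, and so
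\begin{equation}\tag{C}\label{C}
(u,w)\approx_r(u_1,w_1)\quad\text{iff}\quad w-ru=w_1-ru_1.
\end{equation}
By Proposition~\ref{identities}(1), the map $u\mapsto ru$ is onto $X_j$ when $rr^*=e_j$.

\begin{prop}\label{offdiag}
The maps $M_{ji}\times X_i\to X_j$ for $i\ne j$ are additive in each variable. If $i,l,j$ are distinct, $r\in M_{li}$, $s\in M_{jl}$ and $u\in X_i$, then $s(ru)=(sr)u$.
\end{prop}

\begin{proof}
Proposition~\ref{identities}(3) now says
\[(a+sr)u+sv=au+s(v+ru).\]
With $a=0$ and $v=0$ this gives $(sr)u=s(ru)$. With $v=0$ it then gives $(a+sr)u=au+(sr)u$. Taking $l$ large, $sr$ is an arbitrary member of $M_{ji}$, so we have additivity in the first variable. With $a=0$ it gives $s(v+ru)=sv+s(ru)$. Taking $i$ large and $rr^*=e_l$, the element $ru$ is an arbitrary member of $X_l$, so we have additivity in the second variable.
\end{proof}

It remains to let $M_{ii}$ act on $X_i$. Fix a large $l\ne i$ and $v\in M_{li}$ with $v^*v=e_i$. For $d\in M_{ii}$ and $u\in X_i$ define $du=(dv^*)(vu)$. This is additive in each variable.

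\begin{prop}\label{assoc}
For all indices $i,m,j$, and all $r\in M_{mi}$, $s\in M_{jm}$ and $u\in X_i$, we have $s(ru)=(sr)u$ and $e_iu=u$.
\end{prop}

\begin{proof}
The case of three distinct indices is Proposition~\ref{offdiag}. Each case below uses only earlier ones.

Suppose $i=j\ne m$, and let $l,v$ be as above. If $m\ne l$, then
\[s(ru)=s((rv^*)(vu))=(srv^*)(vu)=(sr)u.\]
If $m=l$, factor $r=r_2r_1$ through a large index other than $i,l$. Then $s(ru)=s(r_2(r_1u))=(sr_2)(r_1u)=(sr)u$.

Suppose $m=j\ne i$. Factor $s=s_2s_1$ through a large index other than $i,j$. Then $s(ru)=s_2(s_1(ru))=s_2((s_1r)u)=(sr)u$.

Suppose $i=m$, with $j$ arbitrary. Factor $r=r_2r_1$ through a large index other than $i,j$. Then $s(ru)=s(r_2(r_1u))=(sr_2)(r_1u)=(sr)u$.

Finally each $u\in X_i$ is $v^*y$ for some $y\in X_l$, and so $e_iu=(e_iv^*)y=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coord}]
Give $X$ the group structure of the product of the $X_j$, and for $a\in M$ set $(ax)_j=\sum_i(e_jae_i)x_i$. By Propositions~\ref{offdiag} and~\ref{assoc} this is an $M$-module with zero $o$. The description of $E_{k(r)}$ is (\ref{C}).
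\end{proof}

\section{From weights to inner products}

In this section and the next, $X$ is a representation of $\mc P(M)$ with origin $o$, carrying the module structure of Theorem~\ref{main}. Probabilities enter the decompositions approach through a measure of the size of a point that adds over its two components; see \cite{H96,H07}. We use the following form of this idea, which refers only to the decompositions.

\begin{defn}
A weight is a map $\nu:X\to[0,\infty)$ that vanishes only at $o$ and satisfies $\nu(x)=\nu(p(x,o))+\nu(p'(x,o))$ for all $x\in X$ and $p\in\mc P(M)$.
\end{defn}

The probability of $p$ at a point $x\ne o$ is then $\nu(p(x,o))/\nu(x)$. The next result, which is part (2) of the Main Theorem, shows that this equals $\|px\|^2/\|x\|^2$. Its proof follows the treatment of orthogonally additive functions by Gudder and Strawther \cite{GS}.

\begin{thm}\label{born}
For each weight $\nu$ there is an inner product on $X$ with $\nu(x)=\langle x,x\rangle$ and $\langle ax,y\rangle=\langle x,a^*y\rangle$ for all $a\in M$. It is complex if $M$ is a von Neumann algebra, and real in the other cases.
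\end{thm}

\begin{proof}
Let $\eta$ be either of the functions $\nu_\pm(x)=(\nu(x)\pm\nu(-x))/2$. Then $\eta(x)=\eta(px)+\eta(p'x)$ for all $p$, so $\eta(x)=\sum_i\eta(e_ix)$. Fix $i$, a large $l\ne i$, and $v\in M_{li}$ with $v^*v=e_i$. For $x\in e_iX$ put $f(x)=\eta(x)$ and $g(x)=\eta(vx)$. For $x,y\in e_iX$, the projection $\frac12(e_i+v)(e_i+v)^*$ and its complement take $(x+y)+v(x-y)$ to $x+vx$ and $y-vy$. Hence
\[f(x+y)+g(x-y)=f(x)+g(x)+f(y)+g(-y).\]

If $\eta=\nu_-$, interchange $x,y$ and add the two equations. This shows $f$ is additive, so $\nu_-$ is additive on $X$. If $\eta=\nu_+$, the cases $y=\pm x$ give $f(2x)=g(2x)$, so $f=g$. The equation is then the parallelogram law for $f$, so this law holds for $\nu_+$ on $X$. For each non-zero integer $n$ we get $0\le\nu(x/n)=\nu_+(x)/n^2+\nu_-(x)/n$. Therefore $\nu_-=0$.

By the argument of Jordan and von Neumann, the parallelogram law implies that $\langle x,y\rangle=\frac12(\nu(x+y)-\nu(x)-\nu(y))$ is symmetric and biadditive, with $\langle x,x\rangle=\nu(x)$. We have $\langle px,p'y\rangle=0$, so $\langle px,y\rangle=\langle x,py\rangle$. The elements $a$ with $\langle ax,y\rangle=\langle x,a^*y\rangle$ for all $x,y$ form a subring, which is all of $M$ by Corollary~\ref{terms}.

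The function $\lambda\mapsto\langle\lambda x,x\rangle$ on $\mathbb R$ is additive, and equals $\nu(\sqrt\lambda\,x)\ge0$ for $\lambda\ge0$. So it is linear. The symmetric biadditive function $\langle\lambda x,y\rangle-\lambda\langle x,y\rangle$ thus vanishes when $x=y$, hence always, and we have a real inner product. In the complex case $\langle\sqrt{-1}\,x,y\rangle=-\langle x,\sqrt{-1}\,y\rangle$, so it is the real part of a complex inner product with the required properties.
\end{proof}

\section{Consequences of the main theorem}

Call a representation \emph{irreducible} if no proper subset with more than one point is closed under splices.

\begin{cor}
Let $M=B(\mc H)$. If $\mc H$ is finite dimensional, then $X$ is a direct sum of copies of $\mc H$. In any dimension, if $X$ is irreducible and $E_p\ne\Delta$ for an atom $p$, then $X\simeq\mc H$, and each weight is a multiple of the squared norm of $\mc H$.
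\end{cor}

\begin{proof}
The first statement describes the modules over a matrix ring. In the second, submodules are closed under splices, so $X$ is a simple module. Take $x=px\ne0$. Then $a\mapsto ax$ is a non-zero homomorphism from the simple module $Mp\simeq\mc H$ to $X$, so is an isomorphism. By Theorem~\ref{born} a weight is invariant under unitaries and homogeneous of degree two, which gives the last statement.
\end{proof}

Next we allow $X$ to have structure of its own.

\begin{cor}\label{structures}
Suppose $X$ is a topological space, a poset, or a group with identity $o$, and each $(E_{p'},E_p)$ is a direct product decomposition of this structure.
\begin{enumerate}
\item For a space, addition and the action of each $a\in M$ are continuous.
\item For a poset, the order is equality.
\item For a group, the multiplication is the addition of the module.
\end{enumerate}
\end{cor}

\begin{proof}
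In (1) and (2) the splices are continuous, respectively order preserving. By Corollary~\ref{terms} so are $x-y+z$ and $ax+(1-a)y$. This gives (1). In (2), if $x\le y$ then $y=x-x+y\le x-y+y=x$. In (3) each $E_p$ is a congruence, so multiplication is a pointed morphism $X\times X\to X$. It is therefore additive, and $xy=xo+oy=x+y$.
\end{proof}

\begin{cor}
Let $R$ be any unital ring and $\mu$ a map from $\mc P(M)$ to the idempotents of $R$. Suppose $\mu(1)=1$, and $\mu(p)\mu(q)=0$ and $\mu(p+q)=\mu(p)+\mu(q)$ whenever $p\perp q$. Then $\mu$ extends uniquely to a ring homomorphism $M\to R$.
\end{cor}

\begin{proof}
Represent $\mc P(M)$ on $R$ by setting $x\,E_p\,y$ iff $x-y\in\mu(p)R$, with origin $0$. By Corollary~\ref{structures}(3) the module addition is that of $R$. Right multiplications are pointed morphisms, so $a\cdot y=(a\cdot1)y$. Hence $a\mapsto a\cdot1$ is a ring homomorphism, and it takes $p$ to $p(1,0)=\mu(p)$. Uniqueness follows from Corollary~\ref{terms}.
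\end{proof}

If $R$ is an operator algebra and each $\mu(p)$ is a projection, the extension preserves adjoints since it does so on generators. This recovers Dye's theorem for $M$.

Linearity also spreads to any other system that is realized on $X$ alongside the given one, whatever the logic of that system may be.

\begin{cor}
A factor pair of $X$ that is compatible with every $(E_{p'},E_p)$ is the decomposition $X\simeq TX\times(1-T)X$ for an idempotent module endomorphism $T$.
\end{cor}

\begin{proof}
Let $\sigma$ be the splice of this factor pair. Proposition~\ref{basic}(2), applied to a finite Boolean subalgebra containing it and $(E_{p'},E_p)$, shows that $\sigma$ preserves $E_p$. So $\sigma:X\times X\to X$ is a module homomorphism. From $\sigma(x,x)=x$ we get $\sigma(x,y)=Tx+(1-T)y$, and $\sigma(\sigma(x,o),o)=\sigma(x,o)$ gives $T^2=T$.
\end{proof}

\section{Orthomodular lattices that do not embed into $\Fact(X)$}

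We begin with the one projective quantum logic over a real division algebra that is not covered by the Main Theorem. The idempotents of the exceptional Jordan algebra $H_3(\mathbb O)$ form an orthomodular lattice $L_{\mathbb O}$. It is the subspace lattice of a non-Desarguesian projective plane, and its automorphism group is transitive on pairs of atoms at a given distance \cite{Salz}. So any two of its elements lie in a subalgebra isomorphic to the subspace lattice of $\mathbb R^3$.

\begin{prop}
If $L_{\mathbb O}$ has a representation on $X$, then $X$ has one element.
\end{prop}

\begin{proof}
By Theorem~\ref{main}, each representation of the subspace lattice of $\mathbb R^3$ is induced by a module $\mathbb R^3\otimes V$, so takes all meets to intersections and all joins to composites. The same then holds for $L_{\mathbb O}$. As $L_{\mathbb O}$ is a simple lattice, if $\Delta\ne\nabla$ it is isomorphic to a lattice of permuting equivalence relations. By J\'onsson \cite{Jon}, a projective plane with such a representation is Desarguesian.
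\end{proof}

For finite examples we need a finite part of $\mathbb R^3$ in which the argument of Section~5 can be run. Let $\mc R$ be the set of lines spanned by vectors whose coordinates, up to order and signs, are of one of the types
\[001,\qquad011,\qquad012,\qquad111,\qquad112,\qquad125.\]
There are $61$ such lines. Lines of these types are familiar from the Kochen--Specker configurations of Sch\"utte and of Conway and Kochen. Checking the pairs of types shows that each orthogonal pair in $\mc R$ lies in an orthogonal triple in $\mc R$, and that the triples have the types
\begin{gather*}
(001,001,001),\quad(001,011,011),\quad(001,012,012),\\
(011,111,112),\quad(012,112,125).
\end{gather*}
We name a line by a vector spanning it, and in this section $e_1,e_2,e_3$ are the axes. The support $\supp a$ of a line is the set of places where it is non-zero.

We glue copies of $\mc R$ so as to encode a partial multiplication table. The pattern is that of a Dowling geometry \cite{Dow}, which is used for undecidability results about matroids in \cite{KY}. Word problems for groups are applied to Hilbert lattices in \cite{Fritz}.

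\begin{defn}
A partial Latin square is a finite non-empty set $T$ of triples $t=(t_{12},t_{23},t_{13})$, any two of which agree in at most one place. It embeds in a group $G$ if there are one-one maps $g_{ij}$ from the symbols in place $ij$ to $G$ with $g_{13}(t_{13})=g_{23}(t_{23})\,g_{12}(t_{12})$ for all $t\in T$.
\end{defn}

Given $T$, form a Greechie diagram as follows. Its atoms are the pairs $(a,t)\in\mc R\times T$, where $(a,t)$ and $(a,s)$ are identified iff $t_{ij}=s_{ij}$ for all $i<j$ in $\supp a$. Its blocks are the sets $\{(a,t),(b,t),(c,t)\}$ with $a,b,c$ an orthogonal triple. Distinct atoms are called orthogonal if they share a block.

\begin{prop}
This is the diagram of a finite orthomodular lattice $L(T)$ of height three.
\end{prop}

\begin{proof}
By Greechie's loop lemma \cite{Kalmbach}, we must show that two blocks share at most one atom and that there are no loops of order three or four. The definitions give
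\begin{equation}\tag{D}\label{D}
\text{if }(a,t)\perp(b,s)\text{ and }\supp b\subseteq\supp a,\text{ then }(b,s)=(b,t).
\end{equation}
In an orthogonal triple from $\mc R$, each member is an axis or has its support contained in that of another member. So two atoms of a block determine the third. Also, one member of the triple has support containing the supports of all members that are not axes. So by (\ref{D}), three pairwise orthogonal atoms form a block, and there is no loop of order three.

A loop of order four gives atoms $A\ne A_1$ that are both orthogonal to atoms $B\ne B_1$. Two distinct lines have only one common perpendicular, so by symmetry we may assume $A=(a,t)$ and $A_1=(a,s)$. Then $a$ is not an axis. If $\supp a=\{i,j\}$, each line orthogonal to $a$, other than the third axis, has support containing $\{i,j\}$. One of $B,B_1$ lies over such a line, and (\ref{D}) gives $A=A_1$. So $a$ has full support, and (\ref{D}) gives $B=(b,t)=(b,s)$ for some $b$. Then $\supp b=\{i,j\}$, where $ij$ is the unique place at which $t$ and $s$ agree. Only one line with this support is orthogonal to $a$. The same applies to $B_1$, so $B=B_1$, a contradiction.
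\end{proof}

When $T$ has one element we write $F$ for $L(T)$. Its atoms are the members of $\mc R$.

\begin{prop}\label{F}
In every representation of $F$,
\begin{enumerate}
\item the pairs $(e_i,e_i\pm e_j)$ for $i\ne j$ split,
\item $E_{(1,-1,0)'}\cap E_{(1,0,-1)'}=E_{(1,1,1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $p=(1,0,0)$ and $q=(1,1,0)$, and consider the table
\[\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccc}
z&(1,-1,1)&(1,0,2)&(1,1,2)&(1,0,1)&(1,1,1)&(2,0,1)&(2,1,1)\\
r&(0,1,1)&(0,1,0)&(1,-1,0)&(0,1,0)&(1,-1,0)&(0,1,0)&(0,1,-1)
\end{array}\]
The first $z$ is orthogonal to $q$. In each column $r$ is orthogonal to $z$ and to one of $p,q$. The vector $z+r$ spans the next $z$, and in the last column it spans $q$. By Proposition~\ref{Z} we get $q\in Z(p,q)$, and then $1=q\oplus q'\in Z(p,q)$. Signed permutations of the coordinates are automorphisms of $F$, so all the pairs in (1) are separated. By Proposition~\ref{sepsplit} they split.

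(2) One containment is clear. Let $(x,y)$ belong to the intersection, and take $z$ with $x\,E_{(1,1,1)}\,z\,E_{(1,1,1)'}\,y$. We show $z=y$, using Proposition~\ref{basic}(3) at each step. The pair $(z,y)$ also belongs to the intersection, so it lies in $E_{(1,1,-2)}\subseteq E_{(2,0,1)'}$ and in $E_{(1,0,-1)'}$. These last two relations contain $E_{e_2}$. So if $z\,E_{e_2}\,z_1\,E_{e_2'}\,y$, then
\[(z_1,y)\in E_{(1,0,-2)}\cap E_{(1,0,1)}\subseteq E_{(2,1,1)'}\cap E_{(1,-1,-1)'}=E_{(0,1,-1)}\subseteq E_{e_1'}.\]
Hence $(z_1,y)\in E_{e_3}\cap E_{(1,0,1)}$, and $z_1=y$ by (1). Now $(z,y)\in E_{e_2}$, and so also $(z,y)\in E_{e_3'}\cap E_{(1,-1,0)'}=E_{(1,1,0)}$. By (1) again, $z=y$.
\end{proof}

\begin{thm}\label{latin}
For a partial Latin square $T$ these are equivalent.
\begin{enumerate}
\item $T$ embeds in a group.
\item $L(T)$ embeds into some $\Fact(X)$.
\item $L(T)$ has a one-one homomorphism into some $\Fact(X)$.
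\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) Let the group $G$ act on $\ell^2(G)$ by left translation, and let $X=\ell^2(G)^3$. For $t\in T$ put $U_t=\diag(1,g_{12}(t_{12}),g_{13}(t_{13}))$. Send $(a,t)$ to $U_tP_aU_t^*$, where $P_a$ is the matrix of the projection onto $a$. For $i<j$ the $(j,i)$ entry of this projection is $(P_a)_{ji}\,g_{ij}(t_{ij})$. So the map is well defined and one-one on atoms. It takes each block to three orthogonal projections with sum $1$, so gives a homomorphism from $L(T)$ to the projection lattice of $X$, which embeds into $\Fact(X)$.

Under the canonical trace, the images of atoms have trace $1$ and those of coatoms have trace $2$. This trace is faithful. So to see that order is reflected, we need only consider atoms $(a,t)$ and $(b,s)$ with orthogonal images. Write $U_t=\diag(u_i)$ and $U_s=\diag(v_i)$. Then $\sum_ia_ib_i\,u_i^{-1}v_i=0$ in the group ring. Hence $a\perp b$, and as there are at most three terms, $u_i^{-1}v_i$ is constant on $\supp a\cap\supp b$. So $t_{ij}=s_{ij}$ for all $i<j$ in this set. Two orthogonal lines have nested supports unless one is an axis. It follows that $(a,t)=(a,s)$ or $(b,s)=(b,t)$, so the atoms are orthogonal.

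(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1) The three axes identify $X$ with $X_1\times X_2\times X_3$, and each $t\in T$ gives a representation of $F$ on $X$. Fix $o\in X$ and signs $\varepsilon=(\varepsilon_1,\varepsilon_2,\varepsilon_3)$. For $i<j$ the atom $d_{ij}=(\varepsilon_ie_i+\varepsilon_je_j,t)$ depends only on the symbol $t_{ij}$. By Proposition~\ref{F}(1), the $E_{d_{ij}}$-block of $o$ is the graph of a bijection $f_{ij}=f_{ij}(t_{ij})$ from $X_i$ to $X_j$.

For $u\in X_1$, the point $(u,f_{12}u,f_{13}u)$ is related to $o$ by $E_{d_{12}\oplus e_3}$ and by $E_{d_{13}\oplus e_2}$. Proposition~\ref{F}(2), after a change of signs, shows it is related to $o$ by $E_{(\varepsilon,t)}\subseteq E_{d_{23}\oplus e_1}$. So $f_{13}=f_{23}f_{12}$. Identify $X_2$ and $X_3$ with $X_1$ by fixed bijections, and let $o$ and $\varepsilon$ vary. We obtain maps $g_{ij}$ into a power of the group $\Perm(X_1)$ that satisfy the required equations.

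Suppose $g_{ij}(t_{ij})=g_{ij}(s_{ij})$. Since all $o$ and $\varepsilon$ were used, $E_{(a,t)}=E_{(a,s)}$ for both $a=e_i+e_j$ and $a=e_i-e_j$. The orthocomplement of $e_i+e_j$ is the join of $e_i-e_j$ and the third axis. So $(e_i+e_j,t)$ and $(e_i+e_j,s)$ have the same factor pair. They are therefore equal, and $t_{ij}=s_{ij}$.
\end{proof}

\begin{examp}
Let $T$ consist of the eight triples (column, row, entry) of the table
\[\begin{matrix}a&b&\cdot&\cdot\\ c&d&\cdot&\cdot\\ \cdot&\cdot&a&b\\ \cdot&\cdot&c&e\end{matrix}\]
In a group we would have $d=ca^{-1}b=e$. So $L(T)$, which has $3+13\cdot6+8\cdot40=401$ atoms, embeds into no $\Fact(X)$.
\end{examp}

\begin{thm}
It is undecidable whether a finite orthomodular lattice of height three embeds into some $\Fact(X)$. So the orthomodular lattices that embed into some $\Fact(X)$ are not characterized by finitely many first order axioms, and neither are the orthomodular posets that do.
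\end{thm}

\begin{proof}
By Theorem~\ref{latin} it is enough to know that embeddability of a partial Latin square in a group is undecidable. This goes back to Evans \cite{Evans}, see also \cite{HJ}, and we recall the reason.

Let $\Gamma$ be a finitely presented group with unsolvable word problem, and $w$ a word. By naming subwords, compute a presentation of $\Gamma$ on a finite set $S$ containing $1$ and $w$, whose relations have the form $xy=z$ and include $1x=x$ and $x1=x$ for all $x\in S$. Regard each relation as a triple $(y,x,z)$. We claim that $w\ne1$ in $\Gamma$ iff, for some equivalence relation on $S$ that separates $w$ from $1$, the quotient set of triples is a partial Latin square that embeds in a group.

If $w\ne1$, use the kernel of $S\to\Gamma$. Conversely, given an embedding, the map $h(x)=g_{23}(1)^{-1}g_{13}(x)g_{12}(1)^{-1}$ respects the relations and separates $w$ from $1$. This proves the claim, and there are only finitely many equivalence relations to try. The last statement follows since a first order sentence can be tested in a finite structure.
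\end{proof}

\section{Concluding remarks}

The Main Theorem shows that replacing a Hilbert space by another kind of structure gives nothing non-linear so long as the propositions include those of one quantum system with at least three levels. A non-linear theory built on decompositions must have a different logic. Some questions about such logics remain.

\begin{question}
For which orthomodular spaces of dimension at least three is every representation of the lattice of closed subspaces given by direct sum decompositions of an abelian group?
\end{question}

The descent in Proposition~\ref{room} ends because $\mathbb R$ is Archimedean. If $K$ is a non-Archimedean real closed field, taking standard parts gives a representation of the subspace lattice of $K^3$ on $\mathbb R^3$ in which infinitely close lines are not separated. So the scalars that act need not be those of the space.

\begin{question}
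Is it decidable whether a finite orthomodular lattice embeds into $\Fact(X)$ for some finite set $X$?
\end{question}

The proof of Theorem~\ref{latin} shows that if $L(T)$ has such an embedding, then $T$ embeds in a finite group. We have not considered the converse.

\end{document}
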